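\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\M{\mathcal M}
\def\Sol{\mathcal H}
\def\Op{\mathcal P}
\def\g{\textsl{g}}
\def\p{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A semi-linear inverse problem by Runge approximation]
{A semi-linear elliptic inverse problem by Runge approximation on thin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniqueness theorems of Feizmohammadi and Oksanen
for the equation $-\Delta_{\g}u+V(x,u)=0$ on conformally transversally
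anisotropic manifolds. Two solutions of the linearized equation are chosen so
that their product concentrates on a surface, and Runge approximation shows that
a third solution is essentially arbitrary on that surface. No integral transform
is inverted, and the special solutions require only a Gaussian beam of lowest
order and an $L^2$ estimate. The same argument recovers the quadratic and all
higher order terms of $V$, in every dimension $n\geq3$, with no condition on the
transversal geodesics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\M,\g)$ be a compact smooth Riemannian manifold of dimension $n\geq3$ with
smooth boundary, and fix $0<\alpha<1$. Functions are complex-valued throughout.
We work with non-linearities $V:\M\times\C\to\C$ such that
\begin{itemize}
\item[(i)] $z\mapsto V(\cdot,z)$ is an entire function with values in
$C^\alpha(\M)$ that vanishes at $z=0$, so that
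\[
V(x,z)=\sum_{k\geq1}V_k(x)\frac{z^k}{k!},\qquad V_k\in C^\alpha(\M);
\]
\item[(ii)] the operator $\Op=-\Delta_{\g}+V_1$ has trivial kernel under the
Dirichlet boundary condition.
\end{itemize}
These are the four standing assumptions of \cite{FO}, grouped into two. For $f$
small in $C^{2,\alpha}(\p\M)$, the problem
\begin{equation}\label{eq}
-\Delta_{\g}u+V(x,u)=0\ \text{ in }\M,\qquad u=f\ \text{ on }\p\M
\end{equation}
has exactly one small solution $u_f\in C^{2,\alpha}(\M)$, see
Section~\ref{sec_direct}. The Dirichlet-to-Neumann map is
$\Lambda_Vf=\p_\nu u_f|_{\p\M}$, with $\nu$ the outward unit normal.

\begin{question}
Do two non-linearities with the same Dirichlet-to-Neumann map coincide?
\end{question}

For $V$ linear in $z$ this is a form of the anisotropic Calder\'on problem.
Feizmohammadi and Oksanen \cite{FO} studied the non-linear part of $V$ in the
following class of geometries, which comes from \cite{DKSU,DKLS}.

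\begin{definition}
The manifold $(\M,\g)$ is conformally transversally anisotropic (CTA) if
\[
\M\subset\Omega:=I^{\mathrm{int}}\times M^{\mathrm{int}},\qquad
\g=c(t,x')\,\bigl(dt^2\oplus g(x')\bigr).
\]
Here $I$ is a compact interval, $c$ is smooth and positive, and $(M,g)$ is a
compact smooth Riemannian manifold of dimension $n-1$, each component of which
has non-empty smooth boundary.
\end{definition}

\subsection{Main results}

\begin{theorem}\label{t1}
Let $(\M,\g)$ be a CTA manifold, and let $V$ and $\tilde V$ satisfy (i)--(ii)
with $V_1=\tilde V_1$. If $\Lambda_Vf=\Lambda_{\tilde V}f$ for all sufficiently
small $f\in C^{2,\alpha}(\p\M)$, then $V=\tilde V$.
\end{theorem}

This contains both theorems of \cite{FO}. Theorem~1 there assumes in addition
that $V_1$ is smooth, that $V_2=\tilde V_2$, and that $M$ is \emph{admissible}:
each $p$ in a dense subset of $M$ lies on a maximal geodesic with no
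self-intersections and no points conjugate to $p$. Theorem~2 there allows $V_2$
to be unknown when $n\in\{3,4\}$, under a stronger condition on the geodesics.

As usual, uniqueness is deduced from a completeness property of the space
\[
\Sol=\{u\in C^{2,\alpha}(\M)\,:\,\Op u=0\}.
\]

\begin{theorem}\label{t2}
Let $(\M,\g)$ be a CTA manifold, let $V_1\in C^\alpha(\M)$ satisfy (ii), and let
$k\geq3$. If $F\in C(\M)$ and
\begin{equation}\label{orth}
\int_\M F\,u_1\cdots u_k\,dV_{\g}=0\qquad\text{for all }u_1,\dots,u_k\in\Sol,
\end{equation}
then $F=0$.
\end{theorem}

The idea of the proof is as follows. One can choose $u_1$ and $u_2$ so that
$u_1u_2\,dV_{\g}$ tends to a positive measure $\mu$ carried by $I\times\gamma$,
where $\gamma$ is a geodesic of $M$. We make no special choice of the other
factors. The set $I\times\gamma$ has volume zero, and every point outside it is
joined to the exterior of $\M$ by a vertical segment that misses it. By unique
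continuation, no non-zero measure on such a set annihilates $\Sol$. The remaining
factors can therefore be cancelled from \eqref{orth} one at a time, which leaves
$F\mu=0$.

\subsection{Previous literature}

Linearization of non-linear boundary measurements goes back to Isakov \cite{Is}.
Higher order linearization was developed for wave equations by Kurylev, Lassas
and Uhlmann \cite{KLU}. It was applied in the present geometries independently in
\cite{FO} and by Lassas, Liimatainen, Lin and Salo \cite{LLLS}.

For $k\geq4$, the existing proofs of Theorem~\ref{t2} that use the CTA structure
insert four complex geometric optics solutions into \eqref{orth}. In \cite{FO}
they follow one geodesic and produce a ray transform weighted by Jacobi fields,
which is then inverted. In \cite{LLLS}, and in the work of Krupchyk and Uhlmann
\cite{KU}, they follow two intersecting geodesics, and admissibility is not
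needed. The simplest earlier proof known to us, and the closest to ours, is due
to Liimatainen and Salo \cite{LS}. They use one geodesic, generate holomorphic
and antiholomorphic amplitudes on $I\times\gamma$ by means of complex
frequencies, and apply the Stone--Weierstrass theorem. To control the product of
four solutions they quote, as an input, Gaussian beams of high order with
remainders that are small in high Sobolev norms.

The case $k=3$, which governs $V_2$, is not covered by \cite{LLLS,KU,LS} on CTA
manifolds. In \cite{FO} it requires the inversion of a second transform, and this
causes the restriction to $n\in\{3,4\}$. Feizmohammadi, Liimatainen and Lin
\cite{FLL} recovered a quadratic non-linearity in all dimensions, under a mild
condition on the geodesics, by linearizing up to order four.

Very recently, adapting the solution \cite{OAI} of the smooth anisotropic
Calder\'on problem, C\^arstea, Feizmohammadi, Krupchyk and Uhlmann
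\cite[Theorem 1.5]{CFKU} proved that products of two solutions are complete on
every compact connected manifold with boundary. That much deeper theorem, proved
by a long continuation argument for mixed Green kernels, also implies
Theorems~\ref{t1} and~\ref{t2}. Our contribution is thus the proof and not the
statements.

The step that we believe to be new is to treat all but two of the factors in
\eqref{orth} by Runge approximation on the surface where the other two
concentrate. It replaces the ray transforms of \cite{FO}, the second geodesic of
\cite{LLLS,KU}, and the complex frequencies and Stone--Weierstrass argument of
\cite{LS}. Since only two factors depend on the large parameter, the
Cauchy--Schwarz inequality controls all errors. So the higher order eikonal and
transport equations and the $H^k$ solvability theory are not needed either. In
exchange we use classical unique continuation, which \cite{FO} also uses. Unlike
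\cite{FO}, we do not describe a reconstruction procedure.

The individual tools are known, and we include their proofs. The approximation
result is of Hartogs--Rosenthal type \cite{HR}, see Browder \cite{Br} for
elliptic equations, and is proved by the duality method of Lax and Malgrange
\cite{Lax,Mal}. Complex geometric optics solutions originate in \cite{SU}, the
Carleman estimate is a simple case of that in \cite{DKSU}, and the use of two
Gaussian beams to concentrate on $I\times\gamma$ is from \cite{DKLS}. Only
textbook results are used without proof.

\subsection{Outline}

Section~\ref{sec_prelim} contains the linearization and the Carleman estimate.
The approximation result is proved in Section~\ref{sec_runge}, and the two
concentrating solutions are built in Section~\ref{sec_cgo}. These are combined in
Section~\ref{sec_proof}.

\section{Preliminaries}\label{sec_prelim}

We use the following standard facts about elliptic equations.
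\begin{itemize}
\item[(E1)] Under (ii), the map $u\mapsto(\Op u,u|_{\p\M})$ is an isomorphism
from $C^{2,\alpha}(\M)$ onto $C^\alpha(\M)\times C^{2,\alpha}(\p\M)$, and
\begin{equation}\label{apriori}
\|u\|_{L^\infty(\M)}\leq C\|\Op u\|_{L^n(\M)}
\qquad\text{if }u\in C^{2,\alpha}(\M),\ u|_{\p\M}=0.
\end{equation}
\item[(E2)] On a connected open subset of the interior of a smooth Riemannian
manifold, let $q\in C^\alpha_{\mathrm{loc}}$, and let $w\in L^p_{\mathrm{loc}}$,
$p>1$, solve $(-\Delta+q)w=0$ in the sense of distributions. Then
$w\in C^{2,\alpha}_{\mathrm{loc}}$. If $w$ vanishes on a non-empty open subset,
then $w=0$.
\end{itemize}
The first combines the Schauder and $L^p$ theories \cite[Chapters 6 and 9]{GT}
with the Fredholm alternative and the embedding $W^{2,n}\subset L^\infty$. The
second is interior regularity together with unique continuation
\cite[Theorem 17.2.6]{Ho}.

\subsection{Direct problem}\label{sec_direct}

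By (i) and Cauchy's estimates, $\sum_k\|V_k\|_{C^\alpha}r^k/k!$ is finite for
every $r>0$. As $C^\alpha(\M)$ is a Banach algebra, the map
\[
u\mapsto\bigl(-\Delta_{\g}u+V(\cdot,u),\,u|_{\p\M}\bigr)
\]
is holomorphic between the spaces in (E1), and its derivative at $0$ is the
isomorphism in (E1). The inverse function theorem gives the unique small solution
$u_f$ of \eqref{eq}, depending holomorphically on $f$. In particular, for
$h\in\Sol$ the solution with boundary value $\varepsilon h|_{\p\M}$ equals
$\varepsilon h+O(\varepsilon^2)$ in $C^{2,\alpha}(\M)$.

\subsection{Linearization}

The next identity is the common starting point of \cite{FO,LLLS}.

\begin{lemma}\label{lem_lin}
Let $V,\tilde V$ be as in Theorem~\ref{t1}, with the same Dirichlet-to-Neumann
map for small data. Let $m\geq2$ and suppose that $V_j=\tilde V_j$ for $j<m$.
Then $F=V_m-\tilde V_m$ satisfies \eqref{orth} with $k=m+1$.
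\end{lemma}

\begin{proof}
Let $h,h_0\in\Sol$. For small $\varepsilon>0$, let $u$ and $\tilde u$ be the
solutions for $V$ and $\tilde V$ with boundary value $\varepsilon h|_{\p\M}$.
Both equal $\varepsilon h+O(\varepsilon^2)$, and $w=u-\tilde u$ satisfies
$w=\p_\nu w=0$ on $\p\M$. Put $R(x,z)=\tilde V(x,z)-V_1(x)z$, so that
$\p_zR=O(|z|)$ near $z=0$. Uniformly on $\M$,
\begin{align*}
-\Op w&=(V-\tilde V)(x,u)+R(x,u)-R(x,\tilde u)\\
&=\frac{\varepsilon^m}{m!}Fh^m+O(\varepsilon^{m+1})
+O(\varepsilon\|w\|_{L^\infty}).
\end{align*}
We apply \eqref{apriori} and absorb the last term to get
$\|w\|_{L^\infty}=O(\varepsilon^m)$. Hence both errors are
$O(\varepsilon^{m+1})$. Green's formula gives $\int_\M h_0\,\Op w\,dV_{\g}=0$.
Dividing by $\varepsilon^m$ and letting $\varepsilon\to0$, we obtain
$\int_\M Fh_0h^m\,dV_{\g}=0$. Finally, put $h=a_1h_1+\dots+a_mh_m$ with
$h_j\in\Sol$ and $a_j\in\C$, and take the coefficient of $a_1\cdots a_m$.
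\end{proof}

\subsection{Removing the conformal factor}\label{sec_conf}

Write $\hat\g=dt^2\oplus g$ and $\beta=c^{(n-2)/4}$. From
$\Delta_{\g}=c^{-n/2}\operatorname{div}_{\hat\g}(\beta^2\nabla_{\hat\g}\,\cdot\,)$
we get
\[
c^{\frac{n+2}4}\,\Op(\beta^{-1}u)=(-\Delta_{\hat\g}+q)u,\qquad
q=cV_1+\beta^{-1}\Delta_{\hat\g}\beta\in C^\alpha(\M).
\]
Multiplication by $\beta$ thus identifies the solutions of the two linear
equations, and (ii) is preserved. In \eqref{orth}, this substitution and the
change of volume form only multiply $F$ by a smooth positive function. So it is
enough to prove Theorem~\ref{t2} for $c=1$. Until that proof is complete we take
\[
\g=dt^2\oplus g,\qquad \Op=-\p_t^2-\Delta_g+q\quad\text{on }\Omega,
\]
where $q$ has been extended to a function in $C^\alpha(I\times M)$.

\subsection{A Carleman estimate}

For real $\lambda$, let
\[
\mathcal L_\lambda=e^{-\lambda t}\,\Op\,e^{\lambda t}=A-2\lambda\p_t+q,
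\qquad A=-\p_t^2-\Delta_g-\lambda^2.
\]

\begin{lemma}\label{lem_carl}
If $|\lambda|>|I|\,\|q\|_{L^\infty}$ and $f\in L^2(\Omega)$, then
$\mathcal L_\lambda r=f$ has a distributional solution in $\Omega$ with
$\|r\|_{L^2(\Omega)}\leq|I|\,|\lambda|^{-1}\|f\|_{L^2(\Omega)}$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\Omega)$. The operator $A$ is symmetric and commutes with
the antisymmetric operator $\p_t$, so
$\operatorname{Re}(A\psi,\p_t\psi)_{L^2}=0$. Together with the Poincar\'e
inequality $\|\psi\|\leq|I|\,\|\p_t\psi\|$, this gives
\[
\|\mathcal L_{-\lambda}\psi\|\geq2|\lambda|\,\|\p_t\psi\|-\|q\|_{L^\infty}\|\psi\|
\geq|\lambda|\,|I|^{-1}\|\psi\|
\]
in $L^2(\Omega)$. Hence the functional
$\mathcal L_{-\lambda}\psi\mapsto\int_\Omega f\psi\,dV_{\g}$ is well defined and
has norm at most $|I|\,|\lambda|^{-1}\|f\|$. By the Hahn--Banach theorem it is
integration against some $r\in L^2(\Omega)$ with the same bound. Since
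$\mathcal L_{-\lambda}$ is the transpose of $\mathcal L_\lambda$, we have
$\mathcal L_\lambda r=f$.
\end{proof}

\section{Runge approximation on thin cylinders}\label{sec_runge}

If $K\subset M$ is compact and has measure zero, then every continuous function
on $\M\cap(I\times K)$ is a uniform limit of elements of $\Sol$. We state and use
this in its dual form.

\begin{proposition}\label{prop_runge}
Let $K\subset M$ be a compact set of measure zero, and let $\eta$ be a complex
Borel measure on $\M$ supported in $I\times K$. If $\int u\,d\eta=0$ for all
$u\in\Sol$, then $\eta=0$.
\end{proposition}

\begin{proof}
Given $\psi\in C_c^\infty(\Omega)$, use (E1) to find $u\in\Sol$ with $u=\psi$ on
$\p\M$. By \eqref{apriori},
\[
\Bigl|\int\psi\,d\eta\Bigr|=\Bigl|\int(\psi-u)\,d\eta\Bigr|
\leq C\|\Op\psi\|_{L^n(\M)}.
\]
The Hahn--Banach theorem therefore provides $w\in L^{n/(n-1)}(\M)$ with
\begin{equation}\label{dual}
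\int\psi\,d\eta=\int_\M w\,\Op\psi\,dV_{\g}
\qquad\text{for all }\psi\in C_c^\infty(\Omega).
\end{equation}
Extend $w$ by zero to $\Omega$. Then \eqref{dual} says that $\Op w=\eta$ in
$\Omega$.

Let $B\subset M^{\mathrm{int}}\setminus K$ be open and connected. On
$I^{\mathrm{int}}\times B$ we have $\Op w=0$. Moreover $w=0$ for $t$ near the
ends of $I$, because $\M$ is a compact subset of $\Omega$. By (E2), $w=0$ on
$I^{\mathrm{int}}\times B$. Thus $w$ vanishes outside the null set $I\times K$.
Being an integrable function, it is zero, and \eqref{dual} gives $\eta=0$.
\end{proof}

\section{Complex geometric optics}\label{sec_cgo}

Let $\hat M\supset M$ be the double of $M$, with any smooth extension of $g$.
This is a closed manifold, and each of its components meets the open set
$\hat M\setminus M$. Throughout this section, $U\subset M^{\mathrm{int}}$ is a
fixed non-empty open set.

\subsection{Choice of a geodesic}

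For admissible $M$ the next lemma holds by hypothesis, so its proof is needed
only to go beyond \cite{FO}. Stronger statements, with related proofs, are
\cite[Lemma 3.1]{Sa} for convex boundaries and \cite[Lemma 5.1]{KMSSS} in
general.

\begin{lemma}\label{lem_geo}
There is a unit speed geodesic $\gamma:[0,L]\to\hat M$, with both endpoints
outside $M$, that passes exactly once through some point $p=\gamma(s_0)\in U$.
\end{lemma}

\begin{proof}
Join a point of $\hat M\setminus M$ to a point of $U$ by a geodesic, of length
$\ell$ say. The unit vectors over $\hat M\setminus M$ whose geodesics lie in $U$
at time $\ell$ form a non-empty open set. The geodesic flow preserves the finite
Liouville measure, so by Poincar\'e recurrence one of these vectors returns to
the set at a time $L>\ell$. Let $\gamma$ be its geodesic. If $\gamma$ is
periodic, replace $L$ by the least period. In either case $\gamma|_{[0,L]}$ meets
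$U$ and has its endpoints outside $M$.

Suppose that $\gamma(s)=\gamma(s')$ with $0<s<s'<L$. Then
$\dot\gamma(s)\neq\dot\gamma(s')$, since $s'-s$ is not a period. Also
$\dot\gamma(s)\neq-\dot\gamma(s')$, since otherwise
$\gamma(s+\tau)=\gamma(s'-\tau)$ for all $\tau$, and $\dot\gamma$ would vanish at
$(s+s')/2$. The two velocities are thus independent, so such pairs $(s,s')$ are
isolated and form a countable set. Choose $s_0$ in the open set $\gamma^{-1}(U)$
that belongs to no such pair.
\end{proof}

\subsection{Gaussian quasi modes}

We need only the leading term of the classical construction, compare
\cite{KKL,DKLS}. Self-intersections are handled by working on an unfolded tube,
as in \cite{MSS}.

\begin{proposition}\label{prop_beam}
There are a compact set $K\subset M$ of measure zero and functions
$v_\lambda\in C^\infty(M)$, $\lambda\geq1$, such that, as $\lambda\to\infty$,
\begin{itemize}
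\item[(a)] $\|v_\lambda\|_{L^2(M)}=O(1)$ and
$\|(\Delta_g+\lambda^2)v_\lambda\|_{L^2(M)}=O(\lambda^{1/2})$;
\item[(b)] $v_\lambda\to0$ uniformly on compact subsets of $M\setminus K$;
\item[(c)] $\liminf\|v_\lambda\|_{L^2(U)}>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\gamma$ and $p$ from Lemma~\ref{lem_geo}. The set $K=M\cap\gamma([0,L])$
has measure zero because $\dim M\geq2$. Let $d=n-2$, let $e_1,\dots,e_d$ be a
parallel orthonormal frame of $\dot\gamma^\perp$, and put
\[
\Phi(s,y)=\exp_{\gamma(s)}\Bigl(\sum_{j=1}^dy^je_j(s)\Bigr),\qquad
(s,y)\in T=[0,L]\times\{|y|\leq\delta\}.
\]
For small $\delta$, the map $\Phi$ is a local diffeomorphism near $T$ and sends
the faces $s=0$ and $s=L$ outside $M$. The point $p$ has finitely many preimages
in $T$, and only $(s_0,0)$ has $y=0$. We decrease $\delta$ so that it is the only
preimage.

Equip $T$ with the metric $\Phi^*g$, again denoted by $g$. As $(s,y)$ are Fermi
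coordinates along a geodesic, this metric is Euclidean up to $O(|y|^2)$. In
particular $g^{ss}=1+D(s)y\cdot y+O(|y|^3)$, with $D(s)$ real and symmetric. Let
the $d\times d$ matrix $Y(s)$ solve
\[
\ddot Y+DY=0,\qquad Y(0)=\Id,\quad\dot Y(0)=i\Id.
\]
Then
\[
Y^T\dot Y-\dot Y^TY=0,\qquad Y^*\dot Y-\dot Y^*Y=2i\Id,
\]
because both left sides have derivative zero. By the second identity, $Y(s)z=0$
implies $|z|^2=0$, so $Y$ is invertible. By the first, $H=\dot YY^{-1}$ is
symmetric. It follows that
\[
\operatorname{Im}H=(YY^*)^{-1}>0,\qquad\dot H+H^2+D=0.
\]

Fix $\chi\in C_c^\infty(\{|y|<\delta\})$ equal to $1$ near $0$, and define on $T$
\[
\varphi=s+\tfrac12H(s)y\cdot y,\qquad
a=\chi(y)\exp\Bigl(-\tfrac12\int_0^s\tr H\Bigr),\qquad
b_\lambda=\lambda^{d/4}e^{i\lambda\varphi}a.
\]
Then $\operatorname{Im}\varphi\geq\kappa|y|^2$ for some $\kappa>0$. With the
metric extended bilinearly,
\begin{align*}
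\langle d\varphi,d\varphi\rangle_g-1
&=(D+\dot H+H^2)y\cdot y+O(|y|^3)=O(|y|^3),\\
2\langle d\varphi,da\rangle_g+a\Delta_g\varphi
&=2\p_sa+a\tr H+O(|y|)=O(|y|).
\end{align*}
Inserting these into
\begin{multline*}
(\Delta_g+\lambda^2)b_\lambda=\lambda^{d/4}e^{i\lambda\varphi}
\Bigl(\lambda^2\bigl(1-\langle d\varphi,d\varphi\rangle_g\bigr)a\\
+i\lambda\bigl(2\langle d\varphi,da\rangle_g+a\Delta_g\varphi\bigr)
+\Delta_ga\Bigr),
\end{multline*}
we find
\[
|(\Delta_g+\lambda^2)b_\lambda|\leq
C\lambda^{d/4}e^{-\kappa\lambda|y|^2}\bigl(\lambda^2|y|^3+\lambda|y|+1\bigr).
\]
The norm of $\lambda^{d/4}|y|^je^{-\kappa\lambda|y|^2}$ in $L^2(T)$ is
$O(\lambda^{-j/2})$. So $b_\lambda$ satisfies the bounds in (a) on $T$.

Finally, set
\[
v_\lambda(x')=\sum_{(s,y)\in T,\ \Phi(s,y)=x'}b_\lambda(s,y),\qquad x'\in M.
\]
The number of terms is bounded, since $T$ is covered by finitely many sets on
which $\Phi$ is injective. The end faces of $T$ do not contribute, and
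$b_\lambda$ vanishes near $|y|=\delta$. Hence $v_\lambda$ is locally a finite sum
of compositions of $b_\lambda$ with local inverses of $\Phi$, which are
isometries. This gives smoothness and (a). The preimage of a compact subset of
$M\setminus K$ stays away from $y=0$, which gives (b). Near $p$ the sum has a
single term, by compactness of $T$. For large $\lambda$ we have
$|b_\lambda|\geq C^{-1}\lambda^{d/4}$ where $|y|\leq\lambda^{-1/2}$. Integrating
over these $y$ and over a small fixed interval around $s_0$ gives (c).
\end{proof}

\subsection{The remainder term}

\begin{proposition}\label{prop_cgo}
Let $v_\lambda$ be as in Proposition~\ref{prop_beam}, viewed as a function on
$\Omega$ independent of $t$. For large $\lambda$ there are
$u^\pm_\lambda\in\Sol$ such that
\[
\bigl\|u_\lambda^+u_\lambda^--|v_\lambda|^2\bigr\|_{L^1(\M)}=O(\lambda^{-1/2}).
\]
\end{proposition}

\begin{proof}
Put $v^+=v_\lambda$ and $v^-=\overline{v_\lambda}$. By (a), the functions
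$\mathcal L_{\pm\lambda}v^\pm=-(\Delta_g+\lambda^2)v^\pm+qv^\pm$ are
$O(\lambda^{1/2})$ in $L^2(\Omega)$. Lemma~\ref{lem_carl} gives $r^\pm$ with
\[
\mathcal L_{\pm\lambda}(v^\pm+r^\pm)=0,\qquad
\|r^\pm\|_{L^2(\Omega)}=O(\lambda^{-1/2}).
\]
The functions $u^\pm_\lambda=e^{\pm\lambda t}(v^\pm+r^\pm)$ solve $\Op u=0$ in
$\Omega$, so by (E2) their restrictions to $\M$ belong to $\Sol$. Now apply the
Cauchy--Schwarz inequality to
$u_\lambda^+u_\lambda^--|v_\lambda|^2=v^+r^-+v^-r^++r^+r^-$.
\end{proof}

\section{Proof of Theorems 1 and 2}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By Section~\ref{sec_conf} we may take $c=1$. Suppose that $F\neq0$. Then $|F|$
has a positive lower bound on some non-empty open set $J\times U\subset\M$, with
$J$ an interval. Let $K$ and $v_\lambda$ be given by Proposition~\ref{prop_beam}
for this $U$.

By (a), the measures $|v_\lambda|^2dV_{\g}$ on the compact space $\M$ have
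bounded mass. Along a sequence $\lambda\to\infty$ they therefore converge
weak-$*$ in $C(\M)^*$ to a positive measure $\mu$. By (b), $\mu$ is supported in
$I\times K$, and by (c),
\begin{equation}\label{positive}
\int|F|\,d\mu=\lim\int_\M|F|\,|v_\lambda|^2\,dV_{\g}>0.
\end{equation}

In \eqref{orth} take $u_1=u_\lambda^+$ and $u_2=u_\lambda^-$, and keep
$u_3,\dots,u_k$ fixed. As $Fu_3\cdots u_k$ is continuous on $\M$,
Proposition~\ref{prop_cgo} gives in the limit
\[
\int Fu_3\cdots u_k\,d\mu=0\qquad\text{for all }u_3,\dots,u_k\in\Sol.
\]
Thus the measure $Fu_3\cdots u_{k-1}\,\mu$, understood as $F\mu$ if $k=3$,
annihilates $\Sol$. It is zero by Proposition~\ref{prop_runge}. In particular,
the last identity holds with one factor fewer. After $k-2$ applications of
Proposition~\ref{prop_runge} we reach $F\mu=0$, which contradicts
\eqref{positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
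We are given $V_1=\tilde V_1$. If $m\geq2$ and $V_j=\tilde V_j$ for all $j<m$,
then Lemma~\ref{lem_lin} and Theorem~\ref{t2} with $k=m+1\geq3$ give
$V_m=\tilde V_m$. By induction all the Taylor coefficients agree, and
$V=\tilde V$ on $\M\times\C$ by (i).
\end{proof}

\end{document}
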